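# ANALYSIS OF VARIANCE AND THE SMALLEST DETECTABLE COEFFICIENT OF DETERMINATION FOR MULTIVARIATE MONOTONE REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper determines how much of the variance a monotone regression function must explain before it can be distinguished from no effect. For a balanced layout with $d$ ordered factors and $n$ observations, the detection boundary for the coefficient of determination is of order $(\log n)^{d/2}/n$. The dimension therefore enters only through a logarithm. At the boundary we obtain the exact asymptotic maximin power for every $d$. It is a normal probability whose constant solves a convex variational problem, and the constant is explicit when $d=1$. The classical ANOVA test, based on the isotonic R-squared, does not reach the boundary. For one factor it needs 2.31 times the explained sum of squares that an optimal test needs. For three or more factors it loses a power of $n$.

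**1. Introduction.** An analysis of variance (ANOVA) table summarizes a fitted regression by sums of squares, an R-squared and a test for no effect. Huang and Chen [8] constructed such a table for local polynomial regression, using a bandwidth and an approximate projection matrix. Any such table raises two questions. How small a coefficient of determination can be detected? Is the test printed in the table the best way to detect it? We address both for monotone regression, where the fit is an exact projection and no bandwidth is needed, so that the table is canonical.

Consider $d$ ordered factors with $m$ levels each, and $n=m^d$ observations
$$Y_x=\theta_x+\sigma\varepsilon_x,\qquad x\in\{1,\ldots,m\}^d, \tag{1.1}$$
where the $\varepsilon_x$ are independent standard normal and $\sigma>0$ is unknown. Let $\mathcal M$ be the cone of arrays with $\theta_x\ge\theta_y$ whenever $x\le y$ coordinatewise. Other specified directions of monotonicity are covered by relabeling the levels. No smoothness, boundedness or additivity is assumed. The theoretical explained sum of squares and coefficient of determination are
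$$\Delta=\sigma^{-2}\sum_x(\theta_x-\bar\theta)^2,\qquad \eta^2=\frac{\Delta}{n+\Delta}. \tag{1.2}$$
The hypothesis of no effect is $\Delta=0$. If $\hat\theta$ is the least squares projection of $Y$ on $\mathcal M$, then
$$SST\equiv\|Y-\bar Y\|^2=\|\hat\theta-\bar Y\|^2+\|Y-\hat\theta\|^2\equiv SSR+SSE. \tag{1.3}$$
The likelihood ratio test rejects for large $R^2=SSR/SST$.

This test is due to Bartholomew [3, 4]; see Robertson, Wright and Dykstra [12] for its classical theory and Han, Sen and Shen [6] for normal approximations to the power of such tests. Abelson and Tukey [1] found the maximin linear contrast for one factor. The closest work to ours is that of Wei, Wainwright and Guntuboyina [14]. They determined, up to constant factors, the separation needed by the likelihood ratio test for a general cone. For one ordered factor they showed that the minimax order of $\Delta$ is $\sqrt{\log n}$ and that Bartholomew's test attains this order.

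For several factors, the theory has concentrated on estimation. Han, Wang, Chatterjee and Samworth [7] showed that for $d\ge2$ the minimax mean squared error over bounded monotone arrays is $n^{-1/d}$ up to logarithms. For testing against alternatives of smoothness $s$, the boundary for $\eta^2$ is of order $n^{-4s/(4s+d)}$, and exact constants are available for ellipsoids (Ermakov [5], Ingster and Suslina [10], Ingster and Sapatinas [9]). All these exponents deteriorate with $d$. We know of no earlier result giving the minimax testing rate for $\mathcal M$ when $d\ge2$, or the exact maximin power in (1.1) for any $d$.

Section 2 gives (i) a simple test that detects every monotone trend with $\Delta\gg(\log n)^{d/2}$, (ii) the exact maximin power at that order for every $d$, and (iii) the value of the constant for $d=1$, with bounds for general $d$. Section 3 gives (iv) the exact efficiency of the R-squared test for $d=1$ and (v) its polynomial suboptimality for $d\ge3$. Proofs are in the Appendix. Our lower bound uses sparse mixtures spread over many scales, an idea taken from [10] and [14]. Our optimal test uses exponential averages of linear statistics, as in [10] and in the change-point tests of Andrews and Ploberger [2].

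**2. Testing for no effect against a monotone trend.** Throughout, $d$ and $\alpha\in(0,1)$ are fixed and $m\to\infty$. We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and
$$T=2(\log m)^d .$$
The maximin power is
$$\beta_n(\Delta_n)=\sup_\phi\ \inf\{E_{\theta,\sigma}\phi:\ \theta\in\mathcal M,\ \sigma>0,\ \Delta\ge\Delta_n\},$$
where the supremum is over all tests of level $\alpha$.

2.1. *Local sums of squares and a quadratic test.* Let $S^2=SST/n$ and $N(x)=x_1\cdots x_d$. The box below $x$ is compared with the grand mean through
$$Z_x=\frac{\sum_{y\le x}(Y_y-\bar Y)}{S\sqrt{N(x)}}. \tag{2.1}$$
The *reflected array* is $Y'_y=-Y_{y'}$, where $y'_i=m+1-y_i$. Its mean $\theta'$ also lies in $\mathcal M$. Let $Z'_x$ be (2.1) computed from $Y'$. Let $\mathcal D$ be the set of design points whose coordinates are powers of two, and for $\mathcal S\subset\mathcal D$ put
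$$Q(\mathcal S)=\sum_{x\in\mathcal S}(Z_x^2+Z_x'^2). \tag{2.2}$$
The null distribution of any function of $(Y-\bar Y)/S$ is free of unknown parameters, so $Q(\mathcal D)$ can be calibrated exactly.

THEOREM 1. *If $\Delta_n/\sqrt T\to\infty$, the level $\alpha$ test that rejects for large $Q(\mathcal D)$ has power tending to one, uniformly over $\theta\in\mathcal M$ and $\sigma>0$ with $\Delta\ge\Delta_n$.*

Thus a number of boxes of order $(\log n)^d$ suffices to detect a monotone trend of arbitrary shape.

2.2. *The exact maximin power.* For $B>0$, let $\mathcal F_B\subset L^2((0,\infty)^d)$ consist of the coordinatewise nonincreasing functions with $0\le f\le B$ that vanish outside $(0,B]^d$. We call them *shapes*. For $\tau\in\mathbb R^d$, the dilation
$$(D_\tau f)(x)=e^{-(\tau_1+\cdots+\tau_d)/2}f(e^{-\tau_1}x_1,\ldots,e^{-\tau_d}x_d)$$
preserves the $L^2$ norm. For finite Borel measures $\mu,\mu'$, each carried by some $\mathcal F_B$, define
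$$I(\mu,\mu')=\iint\int_{\mathbb R^d}\{e^{\langle f,D_\tau f'\rangle}-1\}\,d\tau\,\mu(df)\,\mu'(df'),$$
and write $I(\mu)=I(\mu,\mu)$. The integral is finite because $\langle f,D_\tau f'\rangle\le Ce^{-|\tau|/2}$, where $|\tau|=\sum_i|\tau_i|$. Set
$$\kappa_d=\inf\Big\{I(\mu):\int\|f\|^2\mu(df)=1\Big\}. \tag{2.3}$$

The main result of the paper is the following.

THEOREM 2. *For every $d\ge1$, if $\Delta_n/\sqrt T\to t\in[0,\infty]$, then*
$$\beta_n(\Delta_n)\to\Phi(t\sqrt{\kappa_d}-z_\alpha). \tag{2.4}$$
*The limit is the same when $\sigma$ is known. It is approached arbitrarily closely by tests that depend only on $(Y-\bar Y)/S$.*

Consequently, the smallest coefficient of determination that can be detected with power $1-\gamma>\alpha$ satisfies
$$\eta^2\sim(z_\alpha+z_\gamma)\sqrt{2/\kappa_d}\ \frac{(\log m)^{d/2}}{n}. \tag{2.5}$$

The proof explains the form of $T$. In logarithmic coordinates, the neighborhoods of the two corners $(1,\ldots,1)$ and $(m,\ldots,m)$ have total volume about $T$, and dilations act on them as translations. The hardest alternatives are sums of about $\sqrt T$ shapes of bounded norm, placed at random in these neighborhoods. The integral $I(\mu)$ measures how much information such a mixture carries.

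2.3. *The constant.* Define
$$E_d(x)=\sum_{k\ge1}\frac{x^k}{k^d\,k!},\qquad c_d=\min_{x>0}\frac{E_d(x)}{x^2}.$$
In particular, $E_1(x)=\int_0^x(e^y-1)y^{-1}dy$.

THEOREM 3. *For every $d$,*
$$2^{d-1}\le\kappa_d\le4^dc_d .$$
*For $d=1$ the upper bound is an equality:*
$$\kappa_1=4\min_{x>0}x^{-2}\int_0^x\frac{e^y-1}{y}\,dy=3.571\ldots. \tag{2.6}$$

The minimum in (2.6) is attained at $x\approx2.49$. For one factor, a least favorable trend is therefore a staircase whose steps each have standardized size about $\sqrt{2.49}\approx1.58$.

**3. The R-squared test.** Let $\beta_n^R(\Delta_n)$ be the infimum, over the same alternatives, of the power of the level $\alpha$ test that rejects for large $R^2$.

THEOREM 4. (a) *If $d=1$ and $\Delta_n/\sqrt T\to t\in(0,\infty)$, then*
$$\beta^R_n(\Delta_n)\to\Phi(t\sqrt{2/3}-z_\alpha).$$

(b) *If $d\ge3$ and $\Delta_n=o(n^{1/2-1/d})$, then $\limsup\beta^R_n(\Delta_n)\le\alpha$.*

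The proof uses classical facts about the null distribution, and part (b) is of the type covered by the general bounds in [14]. The new conclusions come from comparison with Theorem 2. For $d=1$, the ratio of the explained sums of squares needed for equal power is
$$\sqrt{3\kappa_1/2}=2.31\ldots,$$
whatever the level and the power. For $d\ge3$, the R-squared test has only trivial power against some trends whose $\Delta$ exceeds the detection boundary by a power of $n$. Table 1 summarizes the comparison.

TABLE 1
*Asymptotic value of $\Delta$ needed for power $1-\gamma$, with $z=z_\alpha+z_\gamma$*

| Factors | Optimal test | R-squared test |
|---|---|---|
| $d=1$ | $0.748\,z\sqrt{\log n}$ | $1.732\,z\sqrt{\log n}$ |
| $d=2$ | $a_2\,z\log m$, with $0.48\le a_2\le1$ | not determined here |
| $d=3$ | $a_3\,z(\log m)^{3/2}$, with $0.31\le a_3\le0.71$ | at least of order $n^{1/6}$ |
| $d\ge4$ | $\sqrt{2/\kappa_d}\,z(\log m)^{d/2}$ | at least of order $n^{1/2-1/d}$ |

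**4. Discussion.** In every fixed dimension, a monotone trend can be detected within a logarithmic factor of the parametric rate, although estimating it suffers from the curse of dimensionality. The decomposition (1.3) is a natural description of the fit, but it does not supply the best test. When $d\ge3$, the projection fits the noise along large antichains, and the fluctuations of $SSR$ hide a small trend. The local sums of squares in (2.2) avoid this.

Several questions remain. We have no closed form for $\kappa_d$ when $d\ge2$, and we do not know whether indicators of boxes are least favorable there. The efficiency of the R-squared test for $d=2$ is not settled. Our results concern normal errors and balanced layouts. For $d=1$ this covers every design with distinct covariate values, since only their order matters. For $d\ge2$, random designs need a separate analysis.

## APPENDIX

By invariance we take $\sigma=1$ and $\bar\theta=0$ when studying a test, so that $\Delta=\|\theta\|^2$. Uniform statements are proved along an arbitrary sequence $\theta=\theta_n\in\mathcal M$, passing to subsequences when convenient. Constants $C,c>0$ may depend on $d$ and on fixed tuning parameters. Put
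$$\ell=(\log T)^2.$$
Then $\ell^2=o(\log m)$, and $T^ke^{-c\ell}\to0$ for every $k$ and every $c>0$.

For $\mathcal S\subset\mathcal D$, let
$$G(\mathcal S)=\sum_{x\in\mathcal S}\ \sum_{y:\,x_i\le y_i<2x_i\ \forall i}\{(\theta_y^+)^2+(\theta_y'^+)^2\},$$
where $a^+=\max(a,0)$. Note that $G(\mathcal D)=\Delta$ and $|\mathcal D|\asymp T$.

LEMMA A.1. *There are numbers $e(\mathcal S)\le2|\mathcal S|$, not depending on $\theta$, with the following properties.*

(a) *If $\Delta\le T^2$, then*
$$Q(\mathcal S)=e(\mathcal S)+H+O_P\big(\sqrt{1+|\mathcal S|+H}\big),$$
*where $H$ is nonrandom and $G(\mathcal S)\le H\le C\Delta$.*

(b) *If $\Delta>T^2$, then $P\{Q(\mathcal D)\ge T^2/5\}\to1$.*

PROOF. The normalized indicators of the boxes below $(2^{j_i})_i$ and $(2^{j_i'})_i$ have inner product $2^{-|j-j'|/2}$. This Gram matrix has bounded row sums. Hence the linear map taking $Y$ to $(SZ_x,SZ'_x)_{x\in\mathcal S}$ has bounded operator norm.

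Write the image of $Y$ as $A+\zeta$, where $A$ is its mean. Put $H=\|A\|^2$ and $e(\mathcal S)=E\|\zeta\|^2$. Then $H\le C\Delta$, and $S^2Q(\mathcal S)$ has mean $e(\mathcal S)+H$ and variance at most $C(|\mathcal S|+H)$.

By monotonicity, $A_x\ge\sqrt{N(x)}\,\theta_x$. The block $\{y:x_i\le y_i<2x_i\}$ has at most $N(x)$ points, and $\theta_y^+\le\theta_x^+$ on it. The same holds for $\theta'$. Therefore $H\ge G(\mathcal S)$.

If $\Delta\le T^2$, then $S^2=1+O_P(n^{-1/2})$, which gives (a). If $\Delta>T^2$, then with probability tending to one, $S^2Q(\mathcal D)\ge0.9\Delta$ and $S^2\le2(1+\Delta/n)$. Thus $Q(\mathcal D)\ge\min(\Delta,n)/5$, which gives (b). $\square$

PROOF OF THEOREM 1. By Lemma A.1(a) with $\theta=0$, the critical value is $e(\mathcal D)+O(\sqrt T)$. If $\Delta\le T^2$, then $H\ge\Delta\gg\sqrt T$, and the conclusion follows from (a). Otherwise it follows from (b). $\square$

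We next introduce logarithmic coordinates. The map
$$f\mapsto\gamma_f,\qquad \gamma_f(s)=f(e^{s_1},\ldots,e^{s_d})\,e^{(s_1+\cdots+s_d)/2},$$
is an isometry onto $L^2(\mathbb R^d)$, and it turns $D_\tau$ into translation by $\tau$. Put
$$V_k^\mu(s_1,\ldots,s_k)=\int\prod_{i=1}^k\gamma_f(s_i)\,\mu(df),\qquad s_i\in\mathbb R^d .$$
Expanding the exponential gives
$$I(\mu,\mu')=\sum_{k\ge1}\frac1{k!}\iint V_k^\mu(s_1,\ldots,s_k)\,V_k^{\mu'}(s_1+\tau,\ldots,s_k+\tau)\,ds\,d\tau. \tag{A.1}$$

PROOF OF THEOREM 3. Let
$$\bar V_k^\mu(u_2,\ldots,u_k)=\int V^\mu_k(s,s+u_2,\ldots,s+u_k)\,ds .$$
The $k$th integral in (A.1) equals $\langle\bar V_k^\mu,\bar V_k^{\mu'}\rangle$. Hence $I$ is a positive semidefinite bilinear form.

For the upper bound, let $f_0$ be the indicator of $(0,1]^d$. Then $\langle f_0,D_\tau f_0\rangle=e^{-|\tau|/2}$, and the $k$th power of this function has integral $(4/k)^d$. The measure $\mu_x$ with mass $1/x$ at $\sqrt x f_0$ is feasible in (2.3), and
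$$I(\mu_x)=4^dE_d(x)/x^2 .$$

For the lower bound, observe that $D_uf\ge e^{-|u|/2}f$ for every shape $f$ and every $u\ge0$. Writing a general $u$ as $u^+-u^-$, we get
$$\langle f,D_uf\rangle=\langle D_{u^-}f,D_{u^+}f\rangle\ge e^{-|u|/2}\|f\|^2 .$$
For feasible $\mu$, it follows that $\bar V_2^\mu(u)\ge e^{-|u|/2}$. The term $k=2$ then gives $I(\mu)\ge\frac12\int e^{-|u|}du=2^{d-1}$.

Now let $d=1$. Every nonzero shape is a mixture of steps, $f=\int D_vf_0\,\lambda(dv)$, with $\lambda\ge0$. Put
$$A(\tau)=\langle f,D_\tau f_0\rangle=\int e^{-|\tau-v|/2}\lambda(dv).$$
Then $\|f\|^2=\int A\,d\lambda$. The triangle inequality gives $A(\tau)\ge e^{-|\tau-v|/2}A(v)$ for all $\tau$ and $v$. Consequently
$$\int A^kd\tau=\iint e^{-|\tau-v|/2}A(\tau)^{k-1}d\tau\,\lambda(dv)\ge\frac4k\int A^{k-1}d\lambda .$$
(Compare the reverse Hardy inequalities of Renaud [11].) Multiplying by $a^k/k!$ and summing over $k$, we obtain, for $a>0$,
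$$\int(e^{aA}-1)\,d\tau\ge4\int\frac{E_1(aA)}{A}\,d\lambda\ge4c_1a^2\|f\|^2 .$$
Let $x=a^2$ minimize $E_1(x)/x^2$. For every feasible $\mu$, the last display gives $I(\mu,\mu_x)\ge4c_1=I(\mu_x)$. The Cauchy–Schwarz inequality for $I$ yields $I(\mu)\ge4c_1$. $\square$

The optimal test is built from a finite-dimensional version of (2.3). Fix a mesh $h>0$ and an integer $K$, and put $q=e^h$. Let $\mathcal G$ be the cone of vectors $g=(g_j)$, $j\in\{0,\ldots,K-1\}^d$, for which $q^{-|j|/2}g_j$ is nonnegative and coordinatewise nonincreasing in $j$. For a finite, compactly supported measure $\mu$ on $\mathcal G$, put
$$J(\mu)=\iint(e^{\langle g,g'\rangle}-1)\,\mu(dg)\,\mu(dg').$$
Let $J_K$ be the infimum of $J(\mu)$ subject to $\int\|g\|^2d\mu=1$.

LEMMA A.2. *For each $h>0$, $\ \liminf_{K\to\infty}(Kh)^dJ_K\ge\kappa_d$.*

PROOF. Suppose not. Along a subsequence there are feasible measures $\mu=\mu_K$ with $(Kh)^dJ(\mu)\le\kappa'<\kappa_d$. We convert them into measures on shapes. Limits in this proof are taken as $K\to\infty$.

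Since $g\ge0$, we have $J(\mu)\ge(k!)^{-1}\sum_j(\int g_j^k\,d\mu)^2$ for each $k$. For every index set $E$, therefore,
$$\sum_{j\in E}\int g_j^k\,d\mu\le C_k(|E|K^{-d})^{1/2}.$$
Let $r=\lceil\sqrt K\rceil$. Apply this bound to the set of all indices with $k=1$ and $k=4$, and to $E_0=\{j:\min_ij_i<r\}$ with $k=2$. The results are
$$\int\|g\|\,d\mu=O(1),\qquad\int\|g\|^4d\mu=O(K^d),\qquad\sum_{j\in E_0}\int g_j^2\,d\mu=o(1). \tag{A.2}$$
By the second bound, vectors with $\|g\|>K^d$ contribute $o(1)$ to $\int\|g\|^2d\mu$. Discard them. This does not increase $J$.

Let $\Omega=[1,q^K)^d$. Associate with $g$ the step function $\varphi_g$ that vanishes off $\Omega$ and equals $g_j\{(q-1)^dq^{|j|}\}^{-1/2}$ on $\prod_i[q^{j_i},q^{j_i+1})$. It is nonincreasing on $\Omega$, and $\langle\varphi_g,\varphi_{g'}\rangle=\langle g,g'\rangle$. Define a shape by
$$f_g(x)=\varphi_g(x_1\vee q^r,\ldots,x_d\vee q^r).$$
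On $\Omega$ we have $f_g\le\varphi_g$, with equality on the boxes with $j\notin E_0$. Let $\tilde\mu$ be the image of $\mu$ under $g\mapsto f_g$. By (A.2),
$$\int\|f\|^2d\tilde\mu\ge1-o(1). \tag{A.3}$$

We now bound the part of $f_g$ outside $\Omega$, denoted by $f_g^o$. For $f\ge0$, write
$$[f]=\int\gamma_f=\int f(x)N(x)^{-1/2}dx,$$
so that $\int\langle f,D_\tau f'\rangle d\tau=[f][f']$. The function $f_g$ is constant in $x_i$ on $(0,q^r]$, and $f_g^o$ lives where some $x_i<1$. Hence
$$\|f_g^o\|^2\le dq^{-r}\|f_g\|^2,\qquad[f_g^o]\le dq^{-r/2}[f_g].$$
Also $[\varphi_g]\le(Kh)^{d/2}\|g\|$ by Cauchy–Schwarz. For large $K$, it follows that $\|f_g\|\le2\|g\|$ and $[f_g]\le2(Kh)^{d/2}\|g\|$.

Now $\langle f_g,D_\tau f_{g'}\rangle\le u+w$, where
$$u=\langle\varphi_g,D_\tau\varphi_{g'}\rangle,\qquad w=\langle f^o_g,D_\tau f_{g'}\rangle+\langle f_g,D_\tau f^o_{g'}\rangle .$$
The preceding bounds give
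$$w\le CK^{2d}q^{-r/2}=o(1),\qquad\int w\,d\tau\le CK^dq^{-r/2}\|g\|\,\|g'\| .$$
Use $e^{u+w}-1\le e^w(e^u-1+w)$ and the first bound in (A.2) to obtain
$$I(\tilde\mu)\le(1+o(1))\iiint(e^u-1)\,d\tau\,d\mu\,d\mu+o(1). \tag{A.4}$$

Expand the triple integral as in (A.1), with $V_k$ formed from the functions $\varphi_g$. Each $V_k$ vanishes unless $s_1\in[0,Kh]^d$. Writing $s+\tau$ for the simultaneous shift of all $k$ arguments, we have
$$2V_k(s)V_k(s+\tau)\le V_k(s)^2\,1\{s_1+\tau\in[0,Kh]^d\}+V_k(s+\tau)^2\,1\{s_1\in[0,Kh]^d\}.$$
The $k$th integral is therefore at most
$$(Kh)^d\|V_k\|^2=(Kh)^d\iint\langle g,g'\rangle^kd\mu\,d\mu .$$
Summing over $k$, the triple integral is at most $(Kh)^dJ(\mu)\le\kappa'$. After normalizing $\tilde\mu$, (A.3) and (A.4) give $\kappa_d\le\kappa'$, a contradiction. $\square$

LEMMA A.3. *Fix $h$, $K$ and $\epsilon\in(0,1)$. There are a finite, compactly supported measure $\nu$ on $\mathcal G$ and a number $\lambda\in[J_K,2]$ such that the following hold.*

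(a) *The measure $\nu$ has mass at least $\epsilon$ at a unit vector $u$ with $\langle g,u\rangle\ge c\|g\|$ for all $g\in\mathcal G$.*

(b) *For all $g\in\mathcal G$,*
$$P(g)\equiv\int(e^{\langle g,g'\rangle}-1)\,\nu(dg')\ge\lambda\|g\|^2 .$$

(c) $\sqrt{J(\nu)}\le\sqrt\lambda+2\epsilon$.

PROOF. Take $u\in\mathcal G$ to be the unit vector proportional to $(q^{|j|/2})$, and let $c=\min_ju_j$. Choose $0<a<1<b$ such that $\epsilon(e^{cy}-1)\ge2y^2$ whenever $0\le y\le a$ or $y\ge b$.

Minimize $J(\mu)$ over measures on $\{g\in\mathcal G:a\le\|g\|\le b\}$ with $\int\|g\|^2d\mu=1$. These measures form a weakly compact set, so a minimizer $\mu$ exists. Its value $\lambda$ satisfies $J_K\le\lambda\le J(\delta_u)=e-1$.

For $a\le\|g\|\le b$, differentiate $J$ along the segment from $\mu$ to $\delta_g/\|g\|^2$. This gives
$$\int(e^{\langle g,g'\rangle}-1)\,\mu(dg')\ge\lambda\|g\|^2 .$$
Put $\nu=\mu+\epsilon\delta_u$. The added atom gives (b) for the remaining $g$. Part (c) is the triangle inequality for the positive semidefinite form $J$. $\square$

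PROOF OF THEOREM 2. Since $\beta_n$ is nondecreasing and at least $\alpha$, it suffices to treat $0<t<\infty$. Steps 1–3 construct a test with the claimed power. Step 4 shows that no test does better, even with $\sigma$ known.

*Step 1: the test.* Fix $h$, $K$ and $0<\epsilon<\min(\alpha,t)$, and take $\nu$ and $\lambda$ from Lemma A.3. Let $M=\lfloor(\log m-2\ell)/(Kh)\rfloor$. For integer vectors $j\ge0$, define blocks of design points by
$$b_j=\{y:\ell+hj_i\le\log y_i<\ell+h(j_i+1)\text{ for all }i\}.$$
Uniformly over $j\in\{0,\ldots,MK\}^d$,
$$|b_j|=(1+o(1))v_j,\qquad v_j=(q-1)^de^{d\ell}q^{|j|}.$$
For $j\in\{0,\ldots,MK-1\}^d$, put
$$W_j=\frac{\sum_{y\in b_j}(Y_y-\bar Y)}{S\sqrt{|b_j|}} .$$
Group these indices into $M^d$ cubes of side $K$, called *cells*. Do the same for the reflected array. All the blocks are disjoint, and the total number of cells is
$$L=2M^d\sim T/(Kh)^d.$$

Let $W^{(k)}$ be the vector of statistics in cell $k$, and define
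$$\psi(w)=\int(e^{\langle w,g\rangle-\|g\|^2/2}-1)\,\nu(dg),\qquad U=\sum_{k=1}^L\psi(W^{(k)}).$$
The function $\psi$ is coordinatewise nondecreasing. For a standard normal vector $\xi$, we have $E\psi(\xi+g)=P(g)$ and $\operatorname{Var}\psi(\xi)=J(\nu)$.

Let $\mathcal S$ consist of the $x\in\mathcal D$ for which some $\log x_i$ lies outside $[2\ell,\log m-2\ell]$. Then $|\mathcal S|=o(T)$. The test rejects if at least one of the following holds:
$$U>z_{\alpha-\epsilon}\sqrt{LJ(\nu)},\qquad Q(\mathcal S)>e(\mathcal S)+\tfrac\epsilon2\sqrt T,\qquad Q(\mathcal D)>T^{3/2}. \tag{A.5}$$
By Lemma A.1, the last two events have vanishing null probability. The same lemma shows that the power tends to one if $\Delta>T^2$ or $G(\mathcal S)\ge\epsilon\sqrt T$. Assume henceforth that
$$\Delta\le T^2,\qquad G(\mathcal S)<\epsilon\sqrt T. \tag{A.6}$$

*Step 2: reduction to independent cells.* Let $\xi_j$ and $\mu_j$ be the sums of $\varepsilon$ and $\theta$ over $b_j$, each divided by $\sqrt{|b_j|}$. The $\xi_j$ are independent standard normal variables. Put $\delta=e^{-\ell/4}$. We have
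$$|b_j|\le ne^{-d\ell},\qquad|\mu_j|\le T,\qquad\bar Y=O_P(n^{-1/2}),\qquad S=1+O_P(n^{-1/2}).$$
With probability tending to one, therefore,
$$\max_j|W_j-\xi_j-\mu_j|\le\delta. \tag{A.7}$$
Changing each coordinate of $w$ by at most $2\delta$ multiplies $\psi(w)+\nu(\mathcal G)$ by a factor between $e^{-C\delta}$ and $e^{C\delta}$. Moreover $L\delta\to0$. Under the null hypothesis, it follows that $U=\sum_k\psi(\xi^{(k)})+o_P(1)$. By the central limit theorem, the size of (A.5) tends to $\alpha-\epsilon$. The test thus has level $\alpha$ for large $n$.

Under the alternative, let $y(j)$ be the design point with coordinates $\lceil e^{\ell+h(j_i+1)}\rceil$, and put
$$g_j=q^{-1}\sqrt{v_j}\;\theta_{y(j)}^+ .$$
The restriction $g^{(k)}$ of $(g_j)$ to any cell belongs to $\mathcal G$.

We claim that $\mu_j\ge g_j-\delta$ for large $n$. Every point of $b_j$ lies below $y(j)$, so $\mu_j\ge\sqrt{|b_j|}\,\theta_{y(j)}$. If $\theta_{y(j)}\ge0$, this proves the claim. If $\theta_{y(j)}<0$, then at least $n/2$ design points lie above $y(j)$, so $\theta_{y(j)}^2\le2\Delta/n$. In that case $\mu_j\ge-\sqrt2\,Te^{-d\ell/2}\ge-\delta$, and $g_j=0$.

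The same construction applies to the reflected array. Combining the claim with (A.7), we have with probability tending to one
$$U\ge e^{-C\delta}\sum_k\psi(\xi^{(k)}+g^{(k)})-o(1). \tag{A.8}$$

The vectors $g^{(k)}$ retain almost all of $\Delta$. With $\mathbf 1=(1,\ldots,1)$, every point of $b_{j+\mathbf 1}$ lies above $y(j)$, and $|b_{j+\mathbf 1}|\le q^{d+1}v_j$ for large $n$. Hence
$$\sum_{y\in b_{j+\mathbf 1}}(\theta_y^+)^2\le q^{d+3}g_j^2 .$$
Every design point outside these shifted blocks is counted in $G(\mathcal S)$. By (A.6),
$$\sum_k\|g^{(k)}\|^2\ge q^{-d-3}(\Delta-\epsilon\sqrt T). \tag{A.9}$$

*Step 3: the power.* Suppose first that $\|g^{(k)}\|>\ell$ for some $k$. By Lemma A.3(a), the corresponding term in (A.8) is at least $\epsilon e^{c\ell-O_P(1)}-C$. This exceeds every power of $T$, while each other term is at least $-C$. The power therefore tends to one.

Otherwise, put
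$$\tilde g^{(k)}=g^{(k)}\min\{1,\sqrt{\log T}/\|g^{(k)}\|\},\qquad\tilde U=\sum_k\psi(\xi^{(k)}+\tilde g^{(k)}),$$
with $\tilde g^{(k)}=0$ if $g^{(k)}=0$. Since $\psi$ is nondecreasing, the sum in (A.8) is at least $\tilde U$. For large $n$,
$$P(\tilde g^{(k)})\ge\lambda\|g^{(k)}\|^2 .$$
For an unchanged vector this is Lemma A.3(b). For a shortened vector it follows from $\epsilon(e^{c\sqrt{\log T}}-1)\ge2\ell^2$. Thus
$$\Lambda\equiv E\tilde U\ge\lambda\sum_k\|g^{(k)}\|^2. \tag{A.10}$$

Because $\nu$ has compact support, the following bounds hold uniformly over $g\in\mathcal G$ with $\|g\|\le\sqrt{\log T}$:
$$E\psi(\xi+g)^4\le Ce^{C\sqrt{\log T}},\qquad|\operatorname{Var}\psi(\xi+g)-J(\nu)|\le Ce^{C\sqrt{\log T}}\|g\| .$$
The second follows by differentiating the variance in $g$. Since $P(g)\ge\epsilon c\|g\|$, we conclude that
$$|\operatorname{Var}\tilde U-LJ(\nu)|\le T^{o(1)}\Lambda .$$

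If $\Lambda/\sqrt L\to\infty$, Chebyshev's inequality shows that the power tends to one. If $\Lambda=O(\sqrt L)$, then $\operatorname{Var}\tilde U\sim LJ(\nu)$ and Lyapunov's condition holds, so $(\tilde U-\Lambda)/\sqrt{LJ(\nu)}$ is asymptotically standard normal.

By Lemma A.3(c), $\lambda/\sqrt{J(\nu)}\ge\sqrt\lambda-2\epsilon\ge\sqrt{J_K}-2\epsilon$. Combining this with (A.8)–(A.10) gives
$$\liminf_n\beta_n(\Delta_n)\ge\Phi\Big(q^{-d-3}(t-\epsilon)(Kh)^{d/2}(\sqrt{J_K}-2\epsilon)-z_{\alpha-\epsilon}\Big).$$
Let $\epsilon\to0$, then $K\to\infty$ using Lemma A.2, and finally $h\to0$. This proves $\liminf\beta_n(\Delta_n)\ge\Phi(t\sqrt{\kappa_d}-z_\alpha)$.

*Step 4: no test does better.* Fix $t'>t$ and a measure $\mu$ on some $\mathcal F_B$ that is feasible in (2.3). We test $\theta=0$ against a random element of $\mathcal M$, with $\sigma=1$ known.

For $f\in\mathcal F_B$ and $\tau\ge0$, let $p_{\tau,f}(y)$ be the average of $D_\tau f$ over the unit cube with upper corner $y$. This array belongs to $\mathcal M$ and satisfies
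$$0\le p_{\tau,f}(y)\le Be^{-|\tau|/2}\,1\{y_i\le Be^{\tau_i}+1\text{ for all }i\}. \tag{A.11}$$
Averaging over unit cubes is an orthogonal projection in $L^2$. For fixed $f$, its error on $D_\tau f$ tends to zero as $\min_i\tau_i\to\infty$. Hence, for fixed $f$ and $f'$, and uniformly over $\tau,\tau'\in[\ell,\log m-\ell]^d$,
$$\langle p_{\tau,f},p_{\tau',f'}\rangle=\langle f,D_{\tau'-\tau}f'\rangle+o(1),\qquad\langle p_{\tau,f},p_{\tau',f'}\rangle\le Ce^{-|\tau-\tau'|/2}. \tag{A.12}$$
The constant in the second bound depends only on $B$ and $d$.

Pack $[0,\log m-\ell]^d$ with a grid of disjoint half-open cubes of side $\ell^2$. The *core* of a cube is the concentric cube of side $\ell^2-2\ell$, whose volume we denote by $a$. Take a second copy of the grid for the reflected array. The total number $L'$ of cubes satisfies $L'a\sim T$.

Independently for each cube, choose at most one pair $(\tau,f)$, with $\tau$ in the core, according to the subprobability measure
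$$t'T^{-1/2}\,d\tau\,\mu(df).$$
Its total mass is $\pi_n=O(aT^{-1/2})\to0$. Let $\theta$ be the sum of the chosen arrays $p_{\tau,f}$, where those from the second grid are reflected, including the change of sign. Then $\theta\in\mathcal M$.

Let $p^\circ_{\tau,f}$ be the restriction of $p_{\tau,f}$ to the design points whose logarithms lie in its own cube, and let $\theta^\circ$ be the corresponding sum. By (A.11), $\|p_{\tau,f}-p^\circ_{\tau,f}\|\le Ce^{-\ell/2}$. Thus (A.12) also holds for the restricted arrays within a cube, and
$$\|\theta-\theta^\circ\|\le CTe^{-\ell/2}\to0 .$$
The mixture distributions of $Y$ generated by $\theta$ and $\theta^\circ$ are therefore at vanishing total variation distance.

Each chosen array has bounded norm and is supported on at most $ne^{-d\ell}$ points. Hence $\sqrt n\,|\bar\theta|\le CTe^{-d\ell/2}\to0$. The restricted arrays have disjoint supports. By (A.12) and dominated convergence, $\|\theta^\circ\|^2$ has mean $(1+o(1))t'\sqrt T$, and its variance is $O(\sqrt T)$. It follows that $\Delta\ge\Delta_n$ with prior probability tending to one.

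The likelihood ratio of the $\theta^\circ$ mixture to the null is $\prod_k(1+X_k)$. For a cube in the first grid,
$$X_k=t'T^{-1/2}\int_{\text{core }k}\int\Big\{\exp\big(\langle Y,p^\circ_{\tau,f}\rangle-\tfrac12\|p^\circ_{\tau,f}\|^2\big)-1\Big\}\mu(df)\,d\tau ,$$
and for a cube in the second grid $Y'$ replaces $Y$. Under the null hypothesis the $X_k$ are independent with mean zero. Their variances are
$$EX_k^2=\frac{t'^2}{T}\int_{\text{core }k}\int_{\text{core }k}\iint\big\{\exp\langle p^\circ_{\tau,f},p^\circ_{\tau',f'}\rangle-1\big\}\,\mu(df)\,\mu(df')\,d\tau\,d\tau' .$$
The side of the cores tends to infinity, so (A.12) and dominated convergence give
$$\sum_kEX_k^2\to v\equiv t'^2I(\mu).$$
Minkowski's inequality gives $EX_k^4\le C\pi_n^4$, so $\sum_kEX_k^4=O(a^3/T)\to0$.

Consequently $\sum_kX_k$ converges in distribution to $N(0,v)$, while $\sum_kX_k^2\to v$ and $\max_k|X_k|\to0$ in probability. The log likelihood ratio therefore converges to $N(-v/2,v)$ under the null. By Le Cam's third lemma and the Neyman–Pearson lemma,
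$$\limsup_n\beta_n(\Delta_n)\le\Phi\big(t'\sqrt{I(\mu)}-z_\alpha\big).$$
Let $t'\downarrow t$ and $I(\mu)\downarrow\kappa_d$ to complete the proof. $\square$

PROOF OF THEOREM 4. Let $\Pi$ be the projection on the polyhedral cone $\mathcal K=\{\theta\in\mathcal M:\bar\theta=0\}$. Then $nR^2=\|\Pi Y\|^2/S^2$. We use two classical facts (Robertson, Wright and Dykstra [12], Chapter 2; Shapiro [13]).

1. There is an integer random variable $V$ such that, given $V$, the quantities $\|\Pi\varepsilon\|^2$ and $\|\varepsilon-\bar\varepsilon-\Pi\varepsilon\|^2$ are independent $\chi^2_V$ and $\chi^2_{n-1-V}$ variables.
2. For $d=1$, $V$ is distributed as a sum of independent Bernoulli$(1/i)$ variables, $2\le i\le n$.

For $\theta\in\mathcal K$,
$$\|\Pi\varepsilon\|^2+2\langle\theta,\varepsilon\rangle+\|\theta\|^2\le\|\Pi(\theta+\varepsilon)\|^2\le\|\Pi\varepsilon+\theta\|^2. \tag{A.13}$$
For the first inequality, take $v=\Pi\varepsilon+\theta$ in $\|\Pi y\|^2=\sup_{v\in\mathcal K}(2\langle y,v\rangle-\|v\|^2)$. For the second, note that $\|\Pi y\|$ is the distance from $y$ to the polar cone, which contains $\varepsilon-\Pi\varepsilon$.

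Let $\theta^*\in\mathcal K$ be the centered version of $\rho$ times the indicator of $\mathbf 1$, with $\rho>0$ chosen so that $\|\theta^*\|^2=\Delta_n$. Then $\langle\theta^*,\Pi\varepsilon\rangle=\rho(\Pi\varepsilon)_{\mathbf 1}$.

For part (a), the two facts imply that $(\|\Pi\varepsilon\|^2-\log n)/\sqrt{3\log n}$ is asymptotically standard normal. The critical value of $nR^2$ is thus
$$\log n+(z_\alpha+o(1))\sqrt{3\log n}.$$
If $\Delta_n\le\Delta\le T^2$, then $S^2=1+O_P(n^{-1/2})$, and (A.13) gives
$$nR^2\ge\|\Pi\varepsilon\|^2+\Delta(1+o_P(1)).$$
If $\Delta>T^2$, it gives $nR^2\ge\min(\Delta,n)/5$ with probability tending to one. Since $\Delta_n/\sqrt{3\log n}\to t\sqrt{2/3}$, the stated limit is a lower bound for the power. It is attained at $\theta^*$ by the second inequality in (A.13), because
$$(\Pi\varepsilon)_1=\max_kk^{-1}\sum_{i\le k}\varepsilon_i-\bar\varepsilon=O_P(1).$$

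For part (b), put $\bar v=EV=E\|\Pi\varepsilon\|^2$. We first show that
$$cn^{1-2/d}\le\bar v\le m^{d-1}(1+\log m)=o(n). \tag{A.14}$$
The upper bound follows from the second fact, on enlarging $\mathcal K$ to the cone of arrays that are monotone in the first coordinate only.

The lower bound is the antichain argument of [7]. Some level set of $y_1+\cdots+y_d$ has at least $m^{d-1}/d$ points. Let $v$ equal $1$ below this level, $-1$ above it and $\operatorname{sign}(\varepsilon_y)$ on it. Its centered version $v^c$ lies in $\mathcal K$, has norm at most $\sqrt n$, and satisfies $E\langle v^c,\varepsilon\rangle\ge cm^{d-1}$. Hence $E\|\Pi\varepsilon\|\ge cn^{1/2-1/d}$, which proves (A.14).

The gradient of $\|\Pi\varepsilon\|^2$ is $2\Pi\varepsilon$. The Gaussian Poincaré inequality therefore gives
$$\operatorname{Var}V\le\operatorname{Var}\|\Pi\varepsilon\|^2\le4\bar v,$$
so $V/\bar v\to1$ in probability. Let $R_0^2$ be the R-squared computed from $\varepsilon$. Given $V$, it has the Beta$(V/2,(n-1-V)/2)$ distribution. When $\bar v/2\le V\le2\bar v$, this distribution is log-concave with standard deviation at least $c\sqrt{\bar v}/n$. The conditional density of $nR_0^2$ is then at most $C/\sqrt{\bar v}$.

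Now take $\theta=\theta^*$. We have $(\Pi\varepsilon)_{\mathbf 1}\le\max_y(\varepsilon_y-\bar\varepsilon)=O_P(\sqrt{\log n})$ and $SST\ge\|\varepsilon-\bar\varepsilon\|^2-O_P(1)$. By (A.13),
$$nR^2\le nR_0^2+O_P(\Delta_n+\log n)=nR_0^2+o_P(\sqrt{\bar v}).$$
In view of the density bound, the probability of rejection at $\theta^*$ is at most $\alpha+o(1)$. $\square$
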